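\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A counting proof of the curious identity]{A counting proof of the curious identity of De Concini and Procesi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, case-free proof of the identity of De Concini and Procesi on the degrees of root systems. It consists of one application of B\'ezout's theorem and one double count. The volume of the root spherical simplex follows.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a reduced crystallographic root system spanning a Euclidean space $E$ of dimension $\ell$, with simple roots $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$ and Weyl group $W$. Our reference for root systems is \cite{Bou}. The $W$-invariant polynomials on $V=E\otimes\mathbb C$ are freely generated by homogeneous elements $f_1,\dots,f_\ell$. Their degrees satisfy $d_j\geq 2$ and $d_1\cdots d_\ell=|W|$. Put
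$$\nu(R)=\prod_{j=1}^\ell\frac{d_j-1}{d_j}.$$

When $R$ is irreducible, let $\alpha_0$ be the negative of the highest root. For $0\leq i\leq\ell$, the set $\Delta^{(i)}=\{\alpha_0,\dots,\alpha_\ell\}\setminus\{\alpha_i\}$ is a base of a root system $R^{(i)}\subset R$ of rank $\ell$, whose Weyl group we call $W^{(i)}$. The main theorem of De Concini and Procesi \cite{DP} is the identity (Theorem \ref{identity} below)
$$\sum_{i=0}^\ell\nu(R^{(i)})=1.$$
They verify it type by type. They then deduce that the cone spanned by $\Delta$ cuts out the fraction $\nu(R)$ of the unit sphere (Theorem \ref{volume} below).

We know of three uniform approaches. Stembridge, in the appendix to \cite{DP}, combines Solomon's structure theorem for invariant differential forms \cite{So} with a character identity of Steinberg \cite{St}, which comes from Euler characteristics on a triangulated torus. Denham \cite{De} starts with the volume. He uses Zaslavsky's count of bounded regions \cite{Z} and the factorization of the Poincar\'e polynomial of a reflection arrangement \cite{OrS}. Bibikov and Zhgoon \cite{BZ} (see also \cite{Bi}) obtain the volume from Waldspurger's decomposition of the cone \cite{W}, and pass to the degrees by Solomon's formula. In all three, the product $\prod(d_j-1)$ is supplied by a quoted theorem.

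The proof below uses none of these results. Call $w\in W$ \emph{elliptic} if $1-w$ is invertible. For a generic vector $v$, the equations
$$f_j(x)-f_j(x-v)=0,\qquad j=1,\dots,\ell,$$
have degrees $d_j-1$, and they say that $(1-w)x=v$ for some $w\in W$. So there is one solution for each elliptic element, and B\'ezout's theorem shows that $\nu(R)$ is the proportion of elliptic elements in $W$. The identity then comes from counting the fixed points of these elements on a torus in two ways. Besides B\'ezout's theorem and the facts recalled above, we need only the standard description of the fundamental alcove.

The number of elliptic elements is classical: it is one coefficient of a formula of Shephard and Todd \cite{ShT}, proved uniformly in \cite{So}. We have not found its derivation from the equations above in the literature. However, Springer \cite{Sp} applied B\'ezout's theorem to the $f_j$ in order to study eigenspaces, and $(1-w)x=v$ is the equation studied in \cite{W}. The double count is an elementary substitute for Stembridge's use of Steinberg's identity. It is implicit in the theory of the elliptic measure of an affine Weyl group \cite[\S3]{OpS}, and the points of the torus that occur in it were enumerated by Moci \cite{Mo}.

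\subsection{The main identity}
We use B\'ezout's theorem in the following form \cite[Ch.~3, \S5]{CLO}. \emph{Let $F_1,\dots,F_\ell$ be polynomials on $\mathbb C^\ell$ of degrees at most $m_1,\dots,m_\ell$, where $m_j\geq1$. Suppose that their homogeneous components of degrees $m_1,\dots,m_\ell$ have no common zero except $0$. Then the $F_j$ have $m_1\cdots m_\ell$ common zeros, counted with multiplicity.} A zero at which the Jacobian matrix is invertible has multiplicity one.

Write $f=(f_1,\dots,f_\ell):V\to\mathbb C^\ell$. For $x\in V$, let $df_x$ be the differential of $f$ at $x$, and $W_x$ the stabilizer of $x$. In the two lemmas $R$ may be reducible. The first is a standard fact about invariants of finite groups.

\begin{lemma}\label{orbits}
Let $x,y,u\in V$.
\begin{enumerate}
\item $f(x)=f(y)$ if and only if $y\in Wx$.
\item If $df_x(u)=0$, then $\sum_{g\in W_x}gu=0$. In particular, $df_x$ is invertible when $W_x=1$.
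\end{enumerate}
\end{lemma}

\begin{proof}
The values and differentials of a polynomial $p$ can be prescribed at finitely many points, and $\bar p=\sum_{w\in W}p\circ w$ is always a polynomial in the $f_j$.

(1) If $y\notin Wx$, take $p$ equal to $1$ on $Wx$ and to $0$ on $Wy$. Then $\bar p(x)\neq\bar p(y)$, so $f(x)\neq f(y)$. The converse is clear.

(2) Given any linear form $\lambda$, take $p$ with differential $\lambda$ at $x$ and $0$ at the other points of $Wx$. Then $0=d\bar p_x(u)=\lambda\bigl(\sum_{g\in W_x}gu\bigr)$.
\end{proof}

We call $v\in E$ \emph{generic} if
\begin{itemize}
\item[(a)] $\sum_{g\in W_x}gv\neq0$ for every nonzero $x\in V$;
\item[(b)] whenever $v=(1-w)x$ with $w\in W$ and $x\in V$, the element $w$ is elliptic and $W_x=1$.
\end{itemize}
These conditions exclude only finitely many proper subspaces of $E$. Indeed, (a) excludes the kernels of the finitely many operators $\sum_{g\in W_x}g$, and such an operator is nonzero since it does not kill $x$. Condition (b) excludes $(1-w)V$ for $w$ not elliptic, and $(1-w)\ker(1-g)$ for $w,g\in W$ with $g\neq1$.

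\begin{lemma}\label{elliptic}
The number of elliptic elements of $W$ is $\prod_j(d_j-1)=|W|\,\nu(R)$.
\end{lemma}

\begin{proof}
Fix a generic $v$ and put $F(x)=f(x)-f(x-v)$. By Lemma \ref{orbits}(1), $F(x)=0$ exactly when $x-v=wx$ for some $w\in W$. By (b), this $w$ is elliptic and is determined by $x$. Hence $w\mapsto(1-w)^{-1}v$ is a bijection from the elliptic elements to the zeros of $F$.

These zeros are simple. Indeed $f=f\circ w$ gives $df_x=df_{wx}\circ w$, so at the zero $x$ attached to $w$ we have
$$dF_x=df_x-df_{wx}=df_{wx}\circ(w-1).$$
This is invertible by (b) and Lemma \ref{orbits}(2).

Finally, $F_j$ has degree at most $d_j-1$, and its component of that degree is $x\mapsto(df_j)_x(v)$. By (a) and Lemma \ref{orbits}(2), these components have no common zero $x\neq0$. By B\'ezout's theorem, $F$ has $\prod_j(d_j-1)$ zeros.
\end{proof}

Now let $R$ be irreducible, with coroot lattice $Q^\vee$. The fundamental alcove is the simplex
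$$A=\{x\in E:\ (\alpha_0,x)\geq-1,\ (\alpha_j,x)\geq0\ \text{ for }1\leq j\leq\ell\}.$$
Its walls are numbered $0,\dots,\ell$, and $p_i$ denotes the vertex opposite the $i$-th wall. Each orbit of the affine Weyl group $Q^\vee\rtimes W$ meets $A$ exactly once, and the stabilizer of $x\in A$ is generated by the reflections in the walls through $x$ \cite[Ch.~V, \S3.3 and Ch.~VI, \S2]{Bou}. Thus $A$ is a set of representatives for the $W$-orbits on the torus $T=E/Q^\vee$. The stabilizer in $W$ of the class of $x\in A$ is generated by the reflections $s_{\alpha_j}$ for which $x$ lies on the $j$-th wall.

\begin{theorem}\label{identity}
For every irreducible $R$ we have $\sum_{i=0}^\ell\nu(R^{(i)})=1$.
\end{theorem}

\begin{proof}
Let $N$ be the number of pairs $(w,t)\in W\times T$ with $w$ elliptic and $wt=t$.

We first count by $t$. A point of $A$ that is not a vertex lies on fewer than $\ell$ walls. The corresponding reflections $s_{\alpha_j}$ fix a common nonzero vector, so the group they generate has no elliptic element. The class of $p_i$ has stabilizer $W^{(i)}$, and its orbit has $|W|/|W^{(i)}|$ points. Lemma \ref{elliptic}, applied to each $R^{(i)}$, gives
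$$N=\sum_{i=0}^\ell\frac{|W|}{|W^{(i)}|}\cdot|W^{(i)}|\,\nu(R^{(i)})=|W|\sum_{i=0}^\ell\nu(R^{(i)}).$$

We now count by $w$. The fixed points of an elliptic $w$ form the group $(1-w)^{-1}Q^\vee/Q^\vee$, of order $|\det(1-w)|$. The determinant is positive because $w$ is orthogonal, and it is zero for the elements that are not elliptic. So
$$N=\sum_{w\in W}\det(1-w).$$
This sum is well known to be $|W|$. To see it, expand the right side of
$$\det(1-w)\,\alpha_1\wedge\dots\wedge\alpha_\ell=(\alpha_1-w\alpha_1)\wedge\dots\wedge(\alpha_\ell-w\alpha_\ell)$$
into $2^\ell$ terms. Replacing $w$ by $ws_{\alpha_j}$ negates $w\alpha_j$ and changes each other $w\alpha_k$ by a multiple of $w\alpha_j$. It therefore negates any term containing the factor $w\alpha_j$, and such a term sums to zero over $W$. Only the term $\alpha_1\wedge\dots\wedge\alpha_\ell$ survives, and $N=|W|$.
\end{proof}

For example, in type $G_2$ the elliptic elements are the five nontrivial rotations. The count by $w$ is $1+3+4+3+1=12$. The count by $t$ is $5+3+4=12$, which is the sum computed in \cite{DP}.

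\subsection{The volume of $S(\Delta)$}
Let $C(\Delta)$ be the closed cone spanned by $\Delta$, let $S(E)$ be the unit sphere, and put $S(\Delta)=C(\Delta)\cap S(E)$. The zeros found in Lemma \ref{elliptic} give a lower bound for the volume of $S(\Delta)$, and the identity forces equality. The lower bound is the argument of \cite{BZ}, restricted to the easy half (disjointness) of Waldspurger's theorem \cite{W}, which we reprove. Meinrenken \cite{Me} uses a similar comparison of volumes for alcoves.

\begin{theorem}\label{volume}
For every $R$, irreducible or not,
$$\frac{{\rm Vol}\,S(\Delta)}{{\rm Vol}\,S(E)}=\nu(R).$$
\end{theorem}

\begin{proof}
Call the left side $\sigma(R)$, and let $K$ be the open dominant chamber. Recall that $y-gy\in C(\Delta)$ for $y\in K$ and $g\in W$ \cite[Ch.~VI, \S1.6]{Bou}. For $g\neq1$ this vector is nonzero, so its scalar product with any point of $K$ is positive. Conjugating by $h\in W$, we get
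\begin{equation}\label{chamber}
y-gy\in hC(\Delta)\quad\text{and}\quad(x,gy)<(x,y)\qquad\text{for }x,y\in hK,\ g\neq1.
\end{equation}

Let $v$ be generic. For each elliptic $w$, the point $x=(1-w)^{-1}v$ of $E$ has trivial stabilizer, so it lies in an open chamber $hK$. Then $v=x-wx\in hC(\Delta)$ by \eqref{chamber}. If $y=(1-w')^{-1}v$ for an elliptic $w'\neq w$, then $x-y=wx-w'y$. Taking squared lengths gives $(x,y)=(x,w^{-1}w'y)$, so $x$ and $y$ lie in different chambers, again by \eqref{chamber}. By Lemma \ref{elliptic}, it follows that $v\in hC(\Delta)$ for at least $|W|\,\nu(R)$ elements $h\in W$. Integrating over $v\in S(E)$, we obtain $\sigma(R)\geq\nu(R)$ for every $R$.

Suppose that $R$ is irreducible. If $u$ is interior to $C(\Delta^{(i)})$, the function $(u,\cdot)$ attains its minimum on $A$ only at $p_i$. Hence the cones $C(\Delta^{(i)})$ have disjoint interiors, and Theorem \ref{identity} gives
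$$1\geq\sum_{i=0}^\ell\sigma(R^{(i)})\geq\sum_{i=0}^\ell\nu(R^{(i)})=1.$$
Equality must hold term by term, and $R^{(0)}=R$.

In general, $\sigma(R)$ is the standard Gaussian measure of $C(\Delta)$. So $\sigma$, like $\nu$, is multiplicative over the irreducible components of $R$, and the theorem follows.
\end{proof}

\end{document}
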